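\documentclass[prl,aps,reprint,amsmath,amssymb]{revtex4-1}

\usepackage{braket}
\usepackage{hyperref}

\begin{document}

\title{Dipole blockade without a magic angle for Rydberg atoms \\
in strong electric fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Long-lived Rydberg states near the classical ionization limit have large and tunable dipole moments, but their interaction vanishes at the magic angle, so that the blockade leaks in three dimensions. We show theoretically that static fields can remove this zero while retaining the full interaction strength. A F\"orster resonance does so if it changes the total magnetic quantum number and leads to two states with antiparallel dipoles, whereas partners with parallel dipoles obey a sum rule that preserves the leak. We obtain the resulting gap in closed form. The pair correlation at distance $R$, which otherwise equals unity at the magic angle and falls only as $R^3$ on average, is then bounded in every direction by a multiple of $R^6$ or, for shaped pulses, by $\exp[-(R_h/R)^6]$. The required states occur in Rb at crossings of Stark lines where interference also suppresses ionization. For a crossing near 132\,V/cm we estimate an interaction coefficient of 4.1\,GHz\,$\mu$m$^3$ and a gap coefficient of 0.22\,GHz\,$\mu$m$^3$.
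\end{abstract}

\maketitle

A Rydberg atom can prevent the laser excitation of its neighbors over distances of many micrometers. This blockade underlies quantum gates, collective qubits and quantum simulators with neutral atoms \cite{Jaksch2000,Lukin2001,Saffman2010}. In an ensemble it has to work for every orientation of the interatomic axis, since any unshifted pair of atoms opens a path to double excitation.

Permanent dipoles induced by an electric field give a strong and adjustable blockade \cite{Vogt2007}. Stecker \textit{et al.} \cite{Stecker2020} carried this method to the classical ionization limit of Rb, where they tuned the interaction coefficient up to $C_3/2\pi\simeq3.9\,$GHz\,$\mu$m$^3$ and controlled the ionization rate along a single Stark line. They excited the atoms in a light sheet and attributed the incomplete blockade at short distance to the angular zeros of the potential. These zeros are a long-recognized drawback of permanent dipoles \cite{Walker2005,Jahangiri2019}, which superpositions of red and blue Stark states have been proposed to mitigate in part \cite{DAMOP2020}. In weak fields one can turn to the nearly isotropic $S$ states \cite{Walker2005,Walker2008}, or combine F\"orster channels of different angular dependence \cite{Ravets2015,Paris2016,Otto2020}. Recent work has strengthened the blockade with microwaves \cite{Kurdak2025,Palm2026} and modeled its failure in ensembles \cite{Magro2026}. These weak-field schemes do not carry over to states whose large permanent dipoles dominate the interaction. F\"orster resonances between permanent dipoles, including channels that change the magnetic quantum number, have been studied for a different purpose, the collisional shielding of polar molecules \cite{Lassabliere2022,Wang2026}.

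Here we show how to obtain a blockade in all directions with strong-field Stark states. We first prove that neither pulse shaping nor coupling to states with parallel dipoles removes the leak. We then determine which two-state F\"orster resonances do remove it, calculate their exact gap, and bound the blockade error for two atoms and for an ensemble. Finally, we construct such a resonance from long-lived states of Rb. The general results are derived within the stated models, while the numbers for Rb are perturbative estimates.

We consider two frozen atoms separated by a vector $\boldsymbol{R}$ at an angle $\theta$ to the field $F\hat{z}$. A laser with Rabi frequency $\Omega(t)$ resonantly couples the ground state $\ket{g}$ to a Stark state $\ket{r}$ with dipole moment $p_r$. The Hamiltonian $H$ of the doubly excited states, in frequency units, acts on $\ket{rr}$ and on the pair states coupled to it. All of them count as double excitations. To lowest order in $\Omega$, each atom is excited with amplitude $c(t)=-\frac{i}{2}\int^t\Omega\,dt'$, and the doubly excited component obeys $\dot\psi=-iH\psi+(dc^2/dt)\ket{rr}$. Integrating and dividing $\|\psi\|^2$ by $|c(\infty)|^4$ gives the correlation function (cf.~\cite{Stanojevic2010})
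\begin{equation}
g^{(2)}=\bra{rr}K(H)\ket{rr},\quad
K(E)=\Big|\int f(t)e^{iEt}dt\Big|^2, \label{eq:g2}
\end{equation}
where $f=(dc^2/dt)/c^2(\infty)$ has unit area. A Gaussian $f$ of rms duration $\sigma$ is produced by $\Omega\propto f/(\int^t f\,dt')^{1/2}$ and gives $K=e^{-\sigma^2E^2}$. For weak incoherent excitation, described by rate equations \cite{Ates2007} with linewidth $2\gamma$, the first equality in Eq.~(\ref{eq:g2}) holds with $K=\gamma^2/(\gamma^2+E^2)$. We assume throughout that $K$ decays at least as $E^{-2}$.

For a single Stark line, as in Ref.~\cite{Stecker2020},
\begin{equation}
H=\frac{C_3P}{R^3},\quad P=1-3\cos^2\theta,\quad
C_3=\frac{p_r^2}{4\pi\epsilon_0\hbar}.
\end{equation}
On the magic cone $P=0$ we have $g^{(2)}=K(0)=1$ for every distance and pulse. Since $|dP/d\cos\theta|=2\sqrt3$ there, the angular average deep inside the blockade radius is
\begin{equation}
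\bar g_0\simeq\frac{R^3}{2\sqrt3\,C_3}\int K(E)\,dE. \label{eq:g0}
\end{equation}
For a pulse of duration $T$, the Parseval and Cauchy-Schwarz relations give $\int K\,dE=2\pi\int|f|^2dt\geq2\pi/T$. The leak is thus of first order in the inverse interaction strength, whatever the pulse shape.

One might expect any coupling that survives on the cone to close this leak. To see that it does not, take a finite set of pair states and write $H=P\mathsf{A}+\mathsf{W}$. The matrix $\mathsf{A}$ collects the interactions proportional to $P$, with $\bra{rr}\mathsf{A}\ket{rr}=C_3/R^3$. The matrix $\mathsf{W}$, continuous in the angles, contains F\"orster defects, van der Waals shifts and couplings that change the total magnetic quantum number $M$. Dominant permanent dipoles correspond to scaling up an invertible $\mathsf{A}$ at fixed $\mathsf{W}$ and $K$, which we call the narrow-cone limit. All eigenvalues of $H$ then grow linearly with $|P|$ away from the cone, and the decay of $K$ allows us to write the leading term of the angular average as
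\begin{equation}
\bar g\simeq\frac{1}{2\sqrt3}\int_{-\infty}^{\infty}\!dP\,
\bra{rr}K(P\mathsf{A}+\mathsf{W})\ket{rr}. \label{eq:cone}
\end{equation}
Here $\mathsf{W}$ is evaluated on the cone, over which an average is understood.

Suppose that $\mathsf{A}$ is positive definite, as it is when each pair state consists of two large parallel dipoles. Every eigenvalue branch $E_j(P)$ has slope $\bra{\psi_j}\mathsf{A}\ket{\psi_j}>0$ and passes each energy $E$ exactly once, at some $P_j$. The eigenvectors at these points solve $(E-\mathsf{W})\psi_j=P_j\mathsf{A}\psi_j$ and form an $\mathsf{A}$-orthogonal basis, so that
\[
\sum_j\frac{\ket{\psi_j}\!\bra{\psi_j}}{\bra{\psi_j}\mathsf{A}\ket{\psi_j}}=\mathsf{A}^{-1}.
\]
Changing variables from $P$ to $E$ on each branch in Eq.~(\ref{eq:cone}), we find
\begin{equation}
\bar g\simeq\frac{\bra{rr}\mathsf{A}^{-1}\ket{rr}}{2\sqrt3}\int K\,dE\;\geq\;\bar g_0, \label{eq:sum}
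\end{equation}
where the last step is the Cauchy-Schwarz inequality. The result is independent of $\mathsf{W}$. Such couplings displace or split the cone, but cannot reduce the leak. The argument is a finite-dimensional form of spectral averaging \cite{Simon1986}.

To escape this sum rule we need a pair state whose energy moves the opposite way across the cone. Consider a F\"orster resonance between $\ket{rr}$ and $(\ket{ab}+\ket{ba})/\sqrt2$, where $\ket{a}$ and $\ket{b}$ each have one unit of angular momentum more than $\ket{r}$. Their transverse dipole matrix elements are $\bra{a}d_x\ket{r}=i\bra{a}d_y\ket{r}\equiv d_a$, and likewise $d_b$. The term $\boldsymbol{d}_1\cdot\boldsymbol{d}_2$ of the interaction then does not couple the two pair states, while each factor $\boldsymbol{d}\cdot\boldsymbol{R}/R$ contributes $\sin\theta\,e^{-i\phi}$. Absorbing the phase and using $3\sin^2\theta=2+P$, we have
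\begin{equation}
H=\frac{1}{R^3}\begin{pmatrix}C_3P & v(2+P)\\ v(2+P) & -\bar C_3P\end{pmatrix}
+\begin{pmatrix}0&0\\0&\delta\end{pmatrix}, \label{eq:H}
\end{equation}
with F\"orster defect $\delta$ and
\begin{equation}
\bar C_3=-\frac{p_ap_b+|\bra{a}d_z\ket{b}|^2}{4\pi\epsilon_0\hbar},\quad
v=\frac{\sqrt2\,|d_ad_b|}{4\pi\epsilon_0\hbar}. \label{eq:coeff}
\end{equation}

We set $\delta=0$ for now and assume $C_3,v>0$. The determinant of $R^3H$ equals $-4v^2$ on the cone and $-4C_3\bar C_3$ at $\theta=0$. For $\bar C_3\leq0$ it must vanish at some angle, while for $\bar C_3>0$ it is negative everywhere. The same holds for $\Delta M=\pm1$, where the coupling is proportional to $\sin\theta\cos\theta$. For $\Delta M=0$ the whole matrix vanishes on the cone. Hence \emph{a two-state resonance shifts both pair levels for all orientations if and only if $\Delta M\neq0$ and $\bar C_3>0$}. The second condition requires antiparallel dipoles, $p_ap_b<0$.

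The gap follows from the eigenvalue equation of Eq.~(\ref{eq:H}) for $E=\lambda/R^3$,
\[
(C_3P-\lambda)(\bar C_3P+\lambda)+v^2(2+P)^2=0.
\]
As a quadratic equation for $P$, it has the discriminant
\[
[(C_3+\bar C_3)^2+4v^2]\lambda^2+8v^2(C_3-\bar C_3)\lambda-16C_3\bar C_3v^2.
\]
This is negative at $\lambda=0$, and no eigenvalue can lie between its two roots. Taking the root of smaller modulus, we obtain $|E|\geq\Delta(R)\equiv\Delta_3/R^3$ for both levels and all $\theta$, where
\begin{equation}
\Delta_3=\frac{4C_3\bar C_3\,v}
{(C_3+\bar C_3)\sqrt{C_3\bar C_3+v^2}+v\,|C_3-\bar C_3|}. \label{eq:gap}
\end{equation}
The bound is attained at
\[
P=-\frac{|C_3-\bar C_3|\Delta_3+4v^2}{2(C_3\bar C_3+v^2)},
\]
which lies in the physical range $[-2,1]$ because $\Delta_3\leq2\min(C_3,\bar C_3)$. The gap costs no interaction strength: the two levels repel, so the one that evolves from $\ket{rr}$ is shifted by at least $C_3|P|/R^3$.

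Equation~(\ref{eq:g2}) now gives $g^{(2)}\leq\max_{|E|\geq\Delta}K(E)$ in every direction, that is,
\begin{equation}
g^{(2)}\leq\frac{\gamma^2}{\gamma^2+\Delta^2(R)}
\quad\text{or}\quad
g^{(2)}\leq e^{-(R_h/R)^6} \label{eq:bounds}
\end{equation}
for incoherent excitation and for the Gaussian pulse, respectively, with $R_h=(\sigma\Delta_3)^{1/3}$. The soft dipolar blockade thus acquires a hard core.

Near the ionization limit the partners may decay faster than $\ket{r}$. We therefore allow damping rates $\gamma$ and $\gamma'\geq\gamma$ for the two pair states, so that incoherent excitation gives
$g^{(2)}=\gamma\,\mathrm{Im}\bra{rr}[H-i\,\mathrm{diag}(\gamma,\gamma')]^{-1}\ket{rr}$.
Denoting the entries of $H$ by $U$, $W$ and $-\bar U$, with $Z=U\bar U+W^2$, we find
\[
g^{(2)}=\frac{\gamma\gamma'(W^2+\gamma\gamma')+\gamma^2\bar U^2}
{(Z+\gamma\gamma')^2+(U\gamma'-\bar U\gamma)^2}.
\]
The gap implies $Z=|\det H|\geq\Delta^2$ and $(W^2+\bar U^2)/Z^2=\|H^{-1}\ket{rr}\|^2\leq\Delta^{-2}$. The numerator is therefore at most $\gamma\gamma'Z(Z+\gamma\gamma')/\Delta^2$, and
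\begin{equation}
g^{(2)}\leq\gamma\gamma'R^6/\Delta_3^2. \label{eq:decay}
\end{equation}
Ionization of the partners changes the prefactor but not the $R^6$ law.

The gain in the angular average takes a simple form in the narrow-cone limit, where $W=2v/R^3$ is constant. With $y=\bar U+E$, the eigenvalue equation becomes
\[
y^2-(1+\bar C_3/C_3)Ey+(\bar C_3/C_3)W^2=0.
\]
Each real root $y_\pm$ contributes $R^3|y_\pm|/(C_3|y_+-y_-|)$ to the integral of $\bra{rr}\delta(E-H)\ket{rr}$ over $P$. The two roots have the same sign, and Eq.~(\ref{eq:cone}) yields
\begin{equation}
\bar g\simeq\frac{R^3}{2\sqrt3\,C_3}\int_{|E|>\Delta_0}\frac{|E|\,K(E)\,dE}{\sqrt{E^2-\Delta_0^2}}, \label{eq:BCS}
\end{equation}
with $\Delta_0=4v(C_3\bar C_3)^{1/2}/[(C_3+\bar C_3)R^3]$. The flat density of pair states in Eq.~(\ref{eq:g0}) is replaced by that of a superconductor. Substituting $E^2=\xi^2+\Delta_0^2$, we see that $\bar g/\bar g_0=\gamma/\sqrt{\gamma^2+\Delta_0^2}$ for incoherent excitation and $e^{-\sigma^2\Delta_0^2}$ for the Gaussian pulse.

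The gap also protects a strongly driven ensemble. Take $N$ atoms at arbitrary fixed positions, each pair being described by Eq.~(\ref{eq:H}) with a gap of at least $\Delta$. We neglect decay, keep $\Omega$ constant and set $\Omega_N=\sqrt N\Omega$. Perfect blockade would give
$\varphi(t)=\cos(\Omega_Nt/2)\ket{G}+s(t)\ket{S}$, with $s=-i\sin(\Omega_Nt/2)$, where $\ket{G}$ is the ground state and $\ket{S}$ the symmetric single excitation. The laser Hamiltonian $H_L$ also couples $\ket{S}$ to the doubly excited vector $\chi=(\Omega/\sqrt N)\sum_{i<j}\ket{r_ir_j}$, with $\|\chi\|^2\leq\Omega_N^2/2$. The interaction $V$ is block diagonal in the pairs, so $\zeta=V^{-1}\chi$ satisfies $\|\zeta\|\leq\Omega_N/(\sqrt2\Delta)$. The trial state $\varphi-s\zeta$ starts in $\ket{G}$ and obeys
\[
(H_L+V-i\partial_t)(\varphi-s\zeta)=i\dot s\,\zeta-sH_L\zeta.
\]
On doubly excited states, the squared norms of the collective raising and lowering operators are at most $3(N-2)$ and $2(N-1)$, whence $\|H_L\zeta\|^2\leq\frac54\Omega_N^2\|\zeta\|^2$. The two terms on the right are orthogonal, so their sum has norm at most $\frac{\sqrt5}{2}\Omega_N\|\zeta\|$. By unitarity the exact state departs from the trial state at no more than this rate. After a $\pi$ pulse it differs from $\varphi$ by at most $(1+\sqrt5\pi/2)\|\zeta\|$, and
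\begin{equation}
1-|\braket{S|\Psi(\pi/\Omega_N)}|^2<11\,\Omega_N^2/\Delta^2. \label{eq:N}
\end{equation}
This holds for any $N$ and any geometry, with no assumption on the triply excited levels.

It remains to find a long-lived state $\ket{r}$ with strong transitions to both a red and a blue Stark state. The overlapping manifolds near the ionization limit provide one. For orbital projection $m=2$ in Rb ($m_j=5/2$), only the $d$ wave has a large quantum defect, 1.35, while those for $l\geq3$ are below 0.02 \cite{Li2003,Han2006}. We neglect the latter and take two hydrogenic $m=2$ states $\ket{1}$ and $\ket{2}$, with dipoles $p_1>0>p_2$, at the field where they cross. Near the nucleus the external field is negligible \cite{Harmin1982}. Their $d$-wave parts are regular solutions of the same radial equation at the same energy, and differ only in their amplitudes $u_1$ and $u_2$. The normalized combination
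\begin{equation}
\ket{r}=\alpha\ket{1}-\beta\ket{2},\qquad \alpha/\beta=u_2/u_1, \label{eq:dark}
\end{equation}
therefore has no $d$ wave in the core. It is an eigenstate of the atom for any $d$ quantum defect, and the core cannot scatter it into ionizing channels. This is an instance of the known interference narrowing \cite{Feneuille1982,Liu1985,Stodolna2014}.

Close to the crossing, with $\varepsilon=E_1-E_2$ small compared with the spacing of the $m=2$ lines (about 2\,GHz), first-order perturbation theory gives $E_r=\alpha^2E_1+\beta^2E_2$ and $p_r=\alpha^2p_1+\beta^2p_2$. The $d$-wave amplitude grows linearly with $\varepsilon$, which allows two-photon excitation, and the ionization rate it causes grows quadratically. Small changes of $F$ thus control the ionization as in Ref.~\cite{Stecker2020}.

As partners we choose the nearly hydrogenic $m=3$ neighbors of $\ket{1}$ and $\ket{2}$ in their own manifolds, one Stark step up and one down. Their dipoles differ from $p_1$ and $p_2$ by only about $\frac32n\,ea_0$ and are therefore antiparallel. Their transition dipoles are $d_a=\alpha d_1$ and $d_b=-\beta d_2$, where $d_{1,2}$ are matrix elements within a manifold. Elements between the distant red and blue states are negligible. The two Stark steps nearly cancel in $\delta$, and a magnetic field $B\hat z$ adds $2\mu_BB/\hbar$ to the remainder. The resonance can thus be set independently of $F$.

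\begin{table}[tbp]
\caption{Hydrogenic states used for the Rb example, with dipole moments $p=-dE/dF$ from Eq.~(\ref{eq:Stark}) at the crossing of $\ket{1}$ and $\ket{2}$.}
\label{tab:states}
\begin{ruledtabular}
\begin{tabular}{crrrrrr}
State & $n$ & $k$ & $m$ & $n_1$ & $n_2$ & $p/ea_0$\\
\hline
$\ket{1}$ & 44 & $-31$ & 2 & 5 & 36 & 2487\\
$\ket{2}$ & 39 & 10 & 2 & 23 & 13 & $-404$\\
$\ket{a}$ & 44 & $-30$ & 3 & 5 & 35 & 2420\\
$\ket{b}$ & 39 & 9 & 3 & 22 & 13 & $-345$
\end{tabular}
\end{ruledtabular}
\end{table}

All parameters follow from hydrogenic formulas. In atomic units, with $n=n_1+n_2+m+1$ and $k=n_1-n_2$, the energies are \cite{Silverstone1978}
\begin{align}
E={}&-\frac{1}{2n^2}+\frac32nkF-\frac{n^4}{16}(17n^2-3k^2-9m^2+19)F^2\nonumber\\
&+\frac{3}{32}n^7k(23n^2-k^2+11m^2+39)F^3+\dots \label{eq:Stark}
\end{align}
To zeroth order in $F$, the parabolic wave functions \cite{Landau} give
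\begin{gather*}
u^2\propto n^{-8}(n_1+1)(n_1+2)(n_2+1)(n_2+2),\\
d_1=\tfrac34n\sqrt{n_2(n-n_2)},\qquad d_2=\tfrac34n\sqrt{n_1(n-n_1)},
\end{gather*}
for the steps $k\to k+1$ from $\ket{1}$ and $k\to k-1$ from $\ket{2}$.

For the states in Table~\ref{tab:states} and $F=10^{-8}x$, we have
\[
10^6\varepsilon=70.467-26.310\,x-0.334\,x^2-0.045\,x^3.
\]
The crossing is at $x=2.566$, or $F\simeq132\,$V/cm, above the classical ionization field $E_r^2/4\simeq128\,$V/cm. We find $\alpha^2=0.85$, $d_1\simeq d_2\simeq560\,ea_0$ and $p_r\simeq2050\,ea_0$. Since $(ea_0)^2/4\pi\epsilon_0h=975\,$Hz\,$\mu$m$^3$, Eqs.~(\ref{eq:coeff}) and (\ref{eq:gap}) give
\begin{equation}
\frac{(C_3,\bar C_3,v,\Delta_3)}{2\pi}\simeq(4.1,\,0.81,\,0.155,\,0.22)\,\mathrm{GHz}\,\mu\mathrm{m}^3. \label{eq:numbers}
\end{equation}
The interaction is as strong as the largest one in Ref.~\cite{Stecker2020}, but its angular minimum is no longer zero. At $R=4\,\mu$m the gap is $2\pi\times3.4\,$MHz. With the linewidth of that experiment, $2\gamma=2\pi\times3.8\,$MHz, the largest value of $g^{(2)}$ drops from 1 to below 0.25. For $\gamma=2\pi\times100\,$kHz it is below $10^{-3}$, and the angular average falls by a factor of about 36. A Gaussian pulse with $\sigma=0.15\,\mu$s gives $R_h\simeq5.9\,\mu$m and a bound of $4\times10^{-5}$ at $R=4\,\mu$m, compared with $\bar g_0\simeq9\times10^{-3}$.

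These values refer to the two-state model. At a given orientation, let its levels lie at least $\Delta_\theta\geq\Delta(R)$ from zero. Let the remaining pair states lie at least $D>\Delta_\theta$ from zero, and let their coupling to the two states have norm $q$. Eliminating them at an energy $|E|<\Delta_\theta$ adds an operator of norm at most $q^2/(D-\Delta_\theta)$, so the gap is at least
\begin{equation}
\Delta_\theta-|\delta|-q^2/(D-\Delta_\theta). \label{eq:robust}
\end{equation}
The bounds (\ref{eq:bounds}) hold with this reduced gap. Because $q^2\propto R^{-6}$, Eq.~(\ref{eq:gap}) remains the leading term at large $R$ unless another pair state is exactly resonant.

One such state needs attention. Repeating both Stark steps leads from $\ket{ab}$ to a pair with $m=4$. At $\delta=0$ it is detuned by $(\alpha^2-\beta^2)\varepsilon+\frac32(44^4+39^4)F^2$, where the second term is only 39\,MHz. It is therefore better to work 0.14\,V/cm below the crossing, where $\varepsilon=0.5\,$GHz and this detuning is 0.39\,GHz. The zero-field defect $\delta$ is then reduced from 1.20 to 0.85\,GHz and is canceled by $B\simeq-0.3\,$kG. The pair formed by the two $m=3$ neighbors of $\ket{1}$ lies at $-0.6\,$GHz. On the cone, each of these two states is coupled with about $0.6\,$GHz\,$\mu$m$^3/R^3$. At $R=4\,\mu$m they cause shifts of 0.3 and 0.15\,MHz, well below the gap, so we expect the model to apply for $R\gtrsim4\,\mu$m. The defect varies with $F$ at 2.6\,MHz per mV/cm, as does the laser resonance, and thus calls for a similar field stability.

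We note the limits of this example. The weights and matrix elements have relative corrections of order $n^4F\simeq0.1$. Omitted Stark terms shift the crossing by a fraction of 1\,V/cm, and the $l\geq3$ quantum defects shift the levels by about 0.1\,GHz. We have not diagonalized the Rb pair Hamiltonian, and so have not excluded accidental resonances with core-mixed states of $m\leq2$. Locating the operating point and its residual ionization rate requires a calculation such as that of Ref.~\cite{Grimmel2017}. We also do not claim a wider tuning range of the ionization rate, or a larger minimal shift than $S$ states can offer in weak fields.

In summary, the magic-angle zero is not an unavoidable property of the blockade with permanent dipoles. A F\"orster resonance to antiparallel dipoles replaces it by a gap proportional to $R^{-3}$. The leak then falls from first to second order in the inverse interaction strength, and exponentially for weak shaped pulses. The mixing of red and blue Stark states that suppresses ionization also supplies the required coupling. Blockade experiments with controlled ionization, including those in the large stray fields near surfaces, could thereby be extended from thin sheets to three-dimensional arrangements of atoms.

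\end{document}
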